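# One resampled row: a short proof of two-sided bounds for the smallest singular value of a random combinatorial matrix times a deterministic matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ have independent rows, uniform among the $0/1$ vectors with $pn$ ones, and let $M$ be deterministic and invertible. Shi, Yu and Yu proved two-sided bounds for the smallest singular value of $QM$ at the scale $1/\|M^{-1}\|_{\rm HS}$. We derive both bounds from one observation: resampling a row changes the inverse by a matrix of rank at most one. The resulting upper-tail bound is stronger than theirs. The same observation proves a conjecture of Li, Litvak and Yu on sparse matrices.

## 1. Introduction

Fix $p\in(0,1/2]$, and let $d=pn$ be a positive integer. Let $Q$ be an $n\times n$ matrix whose rows are independent and uniform on the vectors in $\{0,1\}^n$ with exactly $d$ ones. Write $s(\cdot)$ for the smallest singular value. For a deterministic invertible $n\times n$ matrix $M$, put
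$$A=M^{-1},\qquad H=\|A\|_{\rm HS},\qquad r=H^2/\|A\|^2 .$$
Thus $r\le n$ is the stable rank of $M^{-1}$.

**Theorem.** There are $C,c>0$, depending only on $p$, such that for every invertible $M$,
$$\mathbb P\big(s(QM)\le \varepsilon/H\big)\le C\varepsilon+2e^{-cn}\qquad(\varepsilon\ge0),\tag{a}$$
$$\mathbb P\big(s(QM)>t/H\big)\le C\frac{\sqrt{\log t}}{t}+Ce^{-cr}\qquad(t\ge2).\tag{b}$$

### Previous results

For $M=I$, the lower-tail bound (a) is due to Tran [9]. Li, Litvak and Yu [4] proved that $n^{-1/2}$ is also an upper bound for the typical order of $s(Q)$, following the scheme of Rudelson and Vershynin [5]. Letwin and Polavarapu [3] identified the scale $1/H$ for matrices with independent entries.

For general $M$, Shi, Yu and Yu [6] proved (a) together with
$$\mathbb P\big(s(QM)>\varepsilon^{-2}/H\big)\le C\big(\varepsilon+d^{-1/2}+e^{-cr}\big).$$
These two bounds form their main theorem. The second follows from (b) with $t=\varepsilon^{-2}$, and is trivial when $\varepsilon^{-2}<2$.

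To my knowledge, theirs is the only earlier proof. Its lower-tail part uses Tran's theorem and also repeats his method in the presence of $M$. This requires compressible vectors, invertibility via distance, a small-ball inequality and a structure theorem for the combinatorial least common denominator, and an average projection estimate. Its upper-tail part uses the main theorem of [4], three lemmas on weighted matchings and random swaps, and the Hanson–Wright inequality.

### What is new

Both bounds here come from one elementary inequality, Lemma 1.

- For (a), it transfers a tail bound for $\|Q^{-1}\|$ to the Hilbert–Schmidt norm of $Q^{-1}$. The matrix $M$ is then inserted by Markov's inequality. Only the statement of Tran's theorem is used.
- For (b), it is combined with the exchangeability of $n+1$ rows. This uses neither Tran's theorem, nor [4], nor any Littlewood–Offord estimate. It removes the term $d^{-1/2}$ and improves the decay from $t^{-1/2}$ to $t^{-1}\sqrt{\log t}$.
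- It also proves Conjecture 1.5 of [4] in a few lines (Section 7).

No result of [6] is used, but I borrow from it the idea of averaging over column permutations. Lemma 2 is a version of the familiar exclusion of almost constant vectors [4, 9]. Lemma 3 replaces the matching argument of [6] by convex concentration, which is used similarly for independent coordinates in [2]. Both lemmas are proved below.

## 2. Preliminaries

Constants $C,c>0$ depend only on $p$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm, $\mathbf 1$ for the all-ones vector, and $P$ for the orthogonal projection onto $\mathbf 1^\perp$. The matrix $\Pi$ is a uniform random permutation matrix, independent of everything else. For a random variable $F$, the $L^2$ and subgaussian norms are $\|F\|_2$ and $\|F\|_{\psi_2}$.

We quote three results.

**(T) Tran's theorem** [9, Theorem 1.2 and Remark (3)]. For all $\varepsilon\ge0$,
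$$\mathbb P\big(s(Q)\le\varepsilon/\sqrt n\big)\le C\varepsilon+2e^{-cn}.$$

Tran writes out the case $p=1/2$ and states the extension to fixed $p$ in the remark; [6] relies on the same extension. The inequality $s(QM)\ge s(Q)s(M)$ turns (T) into a bound only at the scale $1/(\sqrt n\|A\|)$, which can be smaller than $1/H$ by a factor of order $\sqrt n$.

**(C) Talagrand's convex concentration for permutations** ([7], in the form of [1, Theorem 3.1], rescaled). Let $x\in[-b,b]^m$, and let $\varphi:\mathbb R^m\to\mathbb R$ be convex and $\ell$-Lipschitz. Then $F=\varphi(\Pi x)$ satisfies
$$\mathbb P(|F-\mathbb EF|\ge u)\le2e^{-cu^2/(b\ell)^2}\qquad(u>0).$$

**(V) Matrices with subgaussian rows** [10, Theorem 5.39]. Suppose an $N\times k$ matrix has independent rows $Y_i$ with $\mathbb EY_iY_i^T=I$ and $\|\langle Y_i,x\rangle\|_{\psi_2}\le K_0|x|$ for all $x$. For $u\ge0$, with probability at least $1-2e^{-cu^2}$, all its singular values lie within $C\sqrt k+u$ of $\sqrt N$. Here $C,c$ depend only on $K_0$.

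If $F\ge0$ in (C), then $0\le\|F\|_2-\mathbb EF\le\sqrt{\operatorname{Var}F}\le Cb\ell$. So we may centre $F$ at $\|F\|_2$ instead of $\mathbb EF$, which gives
$$\|F\|_{\psi_2}\le C(\|F\|_2+b\ell),\qquad 
\mathbb P(F\le\mu/2)\le2e^{-c\mu^2/(b\ell)^2}\quad\text{for }0<\mu\le\|F\|_2. \tag{1}$$

For $x\in\mathbb R^m$ with $m\ge2$, the covariance matrix of $\Pi x$ commutes with permutations, annihilates $\mathbf 1$, and has trace $|Px|^2$. It therefore equals $\frac{|Px|^2}{m-1}P$. Hence, for a fixed vector $a$ and matrix $T$,
$$\mathbb E|a+T\Pi x|^2=\Big|a+\frac{\langle\mathbf 1,x\rangle}{m}T\mathbf 1\Big|^2+\frac{|Px|^2}{m-1}\|TP\|_{\rm HS}^2. \tag{2}$$

A row $X$ of $Q$ is a uniform permutation of a fixed $0/1$ vector. By (2),
$$|x|_*^2:=\mathbb E\langle X,x\rangle^2=p^2\langle\mathbf 1,x\rangle^2+\sigma^2|Px|^2,\qquad \sigma^2=\frac{p(1-p)n}{n-1}\le p. \tag{3}$$
Since $p\le1/2$, we have $\sigma^2\ge p^2n/(n-1)$. In particular, $|x|_*\ge p|x|$ for all $x$, while $|y|_*\le|y|$ for $y\perp\mathbf 1$.

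Finally, for every fixed matrix $T$,
$$\big\||TX|\big\|_{\psi_2}\le C\big\||TX|\big\|_2. \tag{4}$$
Indeed, $|TX|=|pT\mathbf 1+TPX|$ is a convex $\|TP\|$-Lipschitz function of $X$. Its $L^2$ norm is at least $\sigma\|TP\|$ by (2), so (1) gives (4).

## 3. Resampling one row

This section applies to any matrix with i.i.d. rows.

Let $X_1,\dots,X_n$ be the rows of $Q$. Let $Q'$ be obtained by replacing $X_1$ with an independent copy $X_0$. Let $B$ be the matrix of common rows $X_2,\dots,X_n$. Given $B$, choose $Z$ uniformly from the unit sphere of $\ker B$, independently of $X_0,X_1$. When $Q$ is invertible, put
$$w=(Q^T)^{-1}X_0,\qquad L=\sqrt{1+|w|^2}.$$
Thus $X_0=\sum_{i=1}^nw_iX_i$.

**Lemma 1.**

(i) If $Q$ is invertible, then
$$\min\{s(QM),s(Q'M)\}\le\frac{2\,|\langle X_0,Z\rangle|}{|AZ|\,L}.$$

(ii) $\mathbb E[L^{-2};\ Q\text{ invertible}]\le1/(n+1)$.

(iii) For every event $G$ determined by $(B,Z)$ and every $u>0$,
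$$\mathbb P\big(G,\ s(QM)>u\big)^2\le\mathbb P\big(G,\ \min\{s(QM),s(Q'M)\}>u\big).$$

*Proof.* Let $\widetilde Q$ be the $(n+1)\times n$ matrix with rows $X_0,\dots,X_n$. If $Q$ is invertible, then $\ker\widetilde Q^T$ is spanned by $v=(1,-w)$, and $|v|=L$.

(i) We may assume that $Q'$ is invertible, since otherwise the left side is zero. Let $D_i:\mathbb R^{n+1}\to\mathbb R^n$ delete coordinate $i$, where coordinates are numbered from $0$. Both $R=Q^{-1}D_0$ and $R'=(Q')^{-1}D_1$ are left inverses of $\widetilde Q$. Hence $R'-R=yv^T$ for some vector $y$.

Comparing the columns numbered $0$ gives $y=(Q')^{-1}e_1$. Since $Q'Z=\langle X_0,Z\rangle e_1$, this means $y=Z/\langle X_0,Z\rangle$. Therefore
$$\frac{|AZ|\,L}{|\langle X_0,Z\rangle|}=\|AR'-AR\|\le\|A(Q')^{-1}\|+\|AQ^{-1}\|=\frac1{s(Q'M)}+\frac1{s(QM)},$$
which implies (i).

(ii) On the event $\{\operatorname{rank}\widetilde Q=n\}$, let $\theta$ be the unit vector in $\ker\widetilde Q^T$, unique up to sign. Put $\theta=0$ otherwise. The variables $\theta_0^2,\dots,\theta_n^2$ are exchangeable and sum to at most $1$, so $\mathbb E\theta_0^2\le1/(n+1)$. When $Q$ is invertible, $\theta_0^2=L^{-2}$.

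(iii) Given $(B,Z)$, the matrices $Q$ and $Q'$ are i.i.d. With $q=\mathbb P(s(QM)>u\mid B,Z)$, the claim reads $(\mathbb E[q\,1_G])^2\le\mathbb E[q^2\,1_G]$, which is Jensen's inequality. ∎

## 4. The normal vector

For $S\subset[n]$, let $E_S$ be the space of vectors that are constant outside $S$. Call a unit vector $z$ *regular* if
$$|z|_*\le K\qquad\text{and}\qquad\operatorname{dist}(z,E_S)\ge1/K\quad\text{whenever }|S|\le\delta n.$$

**Lemma 2.** There are $\delta\in(0,1/2]$ and $K$, depending only on $p$, such that $Z$ is regular with probability at least $1-Ce^{-cn}$.

*Proof.* We may assume that $n$ is large. Fix a subspace $E$, and express the restriction of $B$ to $E$ in a basis that is orthonormal for $|\cdot|_*$. By (4), its rows satisfy the hypotheses of (V). So with probability at least $1-2e^{-c_0n}$,
$$\Big||Bx|-\sqrt{n-1}\,|x|_*\Big|\le\big(C_0\sqrt{\dim E}+\sqrt n/4\big)|x|_*\qquad\text{for all }x\in E.$$

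Apply this to $\mathbb R^n$ and to all $E_S$ with $|S|\le\delta n$. There are at most $(e/\delta)^{\delta n}$ such sets, and $\dim E_S\le\delta n+1$. For small enough $\delta$, a union bound gives, with probability at least $1-Ce^{-cn}$,
$$|Bx|\ge\tfrac12\sqrt n\,|x|_*\ \text{ on every such }E_S,\qquad |By|\le C\sqrt n\,|y|_*\ \text{ on }\mathbb R^n.$$

On this event, write $Z=x+y$ with $x\in E_S$ and $y\perp E_S$. Since $Bx=-By$, we get $|x|_*\le C|y|_*$. Since $\mathbf 1\in E_S$, we have $|y|_*\le|y|$. Hence
$$p\le|Z|_*\le C|y|=C\operatorname{dist}(Z,E_S)\le C,$$
which gives both conditions. ∎

**Lemma 3.** With $c_1=1/(8K)$, we have $\mathbb P\big(|AZ|\le c_1H/\sqrt n\big)\le Ce^{-cr}$.

*Proof.* Rescale so that $\|A\|=1$, and thus $H^2=r\le n$. We may assume $r\ge16$. The law of $B$ is invariant under column permutations, so $Z$ has the same law as $\Pi Z$. By Lemma 2, it suffices to prove the bound for $\Pi z$, where $z$ is a fixed regular vector.

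Put $b=(\delta n)^{-1/2}$ and $S=\{i:|z_i|>b\}$, so that $|S|\le\delta n$. Let $J$ be the set of positions to which $\Pi$ sends the coordinates outside $S$. Then $m=|J|\ge n/2$. Let $A_J$ consist of the columns of $A$ indexed by $J$.

The function $x\mapsto\|A\operatorname{diag}(x)\|_{\rm HS}$ is convex and $1$-Lipschitz. At the indicator vector of $J$ it equals $\|A_J\|_{\rm HS}$, whose mean square is $mH^2/n\ge H^2/2$. By (1),
$$\|A_J\|_{\rm HS}^2\ge H^2/8$$
with probability at least $1-2e^{-cr}$.

Condition on the positions of the coordinates in $S$, and suppose this inequality holds. Then $A\Pi z=a+A_J\Pi'z'$, where $a$ is fixed, $z'=(z_i)_{i\notin S}\in[-b,b]^m$, and $\Pi'$ is a uniform $m\times m$ permutation matrix. Moreover,
$$|Pz'|=\operatorname{dist}(z,E_S)\ge1/K,\qquad\|A_JP\|_{\rm HS}^2\ge\|A_J\|_{\rm HS}^2-1\ge H^2/16.$$
By (2), the conditional $L^2$ norm of $|A\Pi z|$ is at least $\mu=H/(4K\sqrt n)$. Now (1), with $\ell=1$, bounds the conditional probability of $|A\Pi z|\le\mu/2$ by $2e^{-c\mu^2/b^2}$. Since $\mu^2/b^2=\delta r/(16K^2)$, the lemma follows. ∎

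## 5. Proof of (a)

Define
$$W^2=\sum_{j=1}^n|Q^{-1}e_j|_*^2,$$
with $W=\infty$ if $Q$ is singular. We first show that
$$\mathbb P(W\ge u)\le C\sqrt n/u+Ce^{-cn}\qquad(u>0). \tag{5}$$

Condition on an outcome of $(Q,Z)$ in the event $\mathcal D=\{u\le W<\infty,\ |Z|_*\le K\}$, so that only $X_0$ is random. Since $w_j=\langle X_0,Q^{-1}e_j\rangle$, we have $\mathbb E|w|^2=W^2$. By (4), $\mathbb E|w|^4\le CW^4$. The Paley–Zygmund and Chebyshev inequalities give a constant $\kappa=\kappa(p)>0$ with
$$\mathbb P(|w|\ge W/2)\ge2\kappa,\qquad\mathbb P\big(|\langle X_0,Z\rangle|>K/\sqrt\kappa\big)\le\kappa.$$
So with conditional probability at least $\kappa$, Lemma 1(i) with $M=I$ yields $\min\{s(Q),s(Q')\}\le C/u$. As $Q'$ has the same law as $Q$, (T) gives
$$\kappa\,\mathbb P(\mathcal D)\le2\,\mathbb P\big(s(Q)\le C/u\big)\le C\sqrt n/u+4e^{-cn}.$$
The events $\{W=\infty\}$ and $\{|Z|_*>K\}$ have probability at most $Ce^{-cn}$, by (T) and Lemma 2. This proves (5).

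Now we insert $M$. By (2) and (3), every fixed $x$ satisfies
$$\mathbb E|A\Pi x|^2\le H^2\Big(\frac{\langle\mathbf 1,x\rangle^2}{n}+\frac{|Px|^2}{n-1}\Big)\le\frac{H^2|x|_*^2}{p^2n}.$$
For invertible $Q$, summing over the columns of $Q^{-1}$ gives
$$\mathbb E_\Pi\big[s(Q\Pi^TM)^{-2}\big]\le\mathbb E_\Pi\|A\Pi Q^{-1}\|_{\rm HS}^2\le\frac{H^2W^2}{p^2n}.$$
The matrix $Q\Pi^T$ has the same law as $Q$. For $\varepsilon>0$, Markov's inequality conditional on $Q$, followed by (5), gives
$$\begin{aligned}
\mathbb P\big(s(QM)\le\varepsilon/H\big)&\le\mathbb E\min\Big\{1,\frac{\varepsilon^2W^2}{p^2n}\Big\}\\
&=\int_0^12y\,\mathbb P\Big(W>\frac{p\sqrt n\,y}{\varepsilon}\Big)\,dy\le C\varepsilon+Ce^{-cn}.
\end{aligned}$$
The case $\varepsilon=0$ follows by letting $\varepsilon\downarrow0$. Finally, $\min\{1,Ce^{-cn}\}\le2e^{-c'n}$ for a suitable $c'>0$, which gives the stated form of (a). ∎

## 6. Proof of (b)

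Let $G=\{|Z|_*\le K,\ |AZ|>c_1H/\sqrt n\}$. Lemmas 2 and 3 give $\mathbb P(G^c)\le Ce^{-cr}$.

Suppose that $G$ holds and that both $s(QM)$ and $s(Q'M)$ exceed $t/H$. Then $Q$ is invertible, and Lemma 1(i) gives
$$|\langle X_0,Z\rangle|\cdot\frac{\sqrt n}{L}>\frac{c_1t}2.$$
So for any $\lambda>0$, either $|\langle X_0,Z\rangle|>\lambda$ or $\sqrt n/L>c_1t/(2\lambda)$.

By (4), the first alternative together with $G$ has probability at most $2e^{-c\lambda^2}$. By Lemma 1(ii) and Markov's inequality, the second has probability at most $C\lambda^2/t^2$. Lemma 1(iii) now gives
$$\mathbb P\big(G,\ s(QM)>t/H\big)^2\le2e^{-c\lambda^2}+C\lambda^2/t^2.$$
Take $\lambda^2=(2/c)\log t$, take square roots, and add $\mathbb P(G^c)$. This proves (b) and completes the proof of the Theorem. ∎

## 7. A by-product: all densities

Li, Litvak and Yu [4, Conjecture 1.5] conjectured that $s(Q)=O(\sqrt d/n)$ in probability whenever $\min(d,n-d)\ge(1+\varepsilon)\log n$. Lemma 1 proves this for every $d$.

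**Corollary.** For all $n\ge2$, $1\le d\le n$ and $t>0$,
$$\mathbb P\big(s(Q)>t\sqrt d/n\big)\le2/\sqrt t.$$

*Proof.* For any matrix with i.i.d. rows, Lemma 1 with $M=I$, Markov's inequality and Cauchy–Schwarz give
$$\mathbb P(s(Q)>u)^2\le\frac{\mathbb E\min\{s(Q),s(Q')\}}{u}\le\frac2u\sqrt{\frac{\mathbb E\langle X_0,Z\rangle^2}{n+1}}. \tag{6}$$
Formula (3) holds for every $p=d/n$. Let $\bar X$ be the average of $X_2,\dots,X_n$. Since $\langle\bar X,Z\rangle=0$, we have $p|\langle\mathbf 1,Z\rangle|\le|\bar X-p\mathbf 1|$. Also $\mathbb E|\bar X-p\mathbf 1|^2=\sigma^2$. Hence $\mathbb E\langle X_0,Z\rangle^2\le2\sigma^2\le2d/n$. With $u=t\sqrt d/n$, the right side of (6) is at most $2\sqrt2/t\le4/t$. ∎

For any square matrix with i.i.d. rows satisfying $\mathbb EXX^T=I$, (6) likewise gives $\mathbb P(s>t/\sqrt n)\le\sqrt{2/t}$. This contains Tatarko's theorem [8] for i.i.d. centred entries of variance one.
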